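# Exact Phase Boundaries and Critical Laws for Bilinear-Biquadratic Spin-1 Chains from Local Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously what short-range correlations reveal about three phase boundaries of the spin-1 bilinear-biquadratic chain. Chung, Kuo, McCulloch and Tsai recently estimated the boundaries by label-free learning from four correlation matrices. We prove that one linear combination of two nearest-neighbor entries locates $\theta=\pi/4$, $\pi/2$ and $5\pi/4$ exactly, without training and stably under noise. The spin, dimer and trimer matrices each locate both ferromagnetic boundaries on their own. We then obtain the critical laws at $\theta=5\pi/4+\delta$, the least accurate of the four-channel estimates. The energy per site is $-\sqrt2-\sqrt2\,\delta-\frac{16}{3\pi}\delta^{3/2}+o(\delta^{3/2})$. The spin correlation jumps and then follows an explicit scaling function, whereas the $SU(3)$ correlation is continuous with exponent $3/2$. A classifier that uses only the $SU(3)$ channel and tolerates errors of size $\eta$ must therefore misplace this boundary by an amount of order $\eta^{2/3}$, whose sharp constant we find. The Haldane-dimer boundary is not determined here.

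## I. Introduction

Quantum spin chains are a standard test of whether phases can be recognized from a few measurable correlations. The spin-1 bilinear-biquadratic (BLBQ) chain is a demanding case, since one angle $\theta$ takes it through Haldane, critical, ferromagnetic and dimerized phases.

Chung et al. [1] addressed this problem with an autoencoder, K-means clustering and a supervised refinement. Using spin, dimer, trimer and $SU(3)$ correlation matrices, they recovered all four boundaries to within $0.01\pi$. The $SU(3)$ channel alone gave four clusters with poor boundaries, and the trimer channel alone failed. Their ferromagnet-dimer boundary always fell on the dimerized side of $5\pi/4$, which they attributed to the finite block size and bond dimension. Such experiments cannot separate a limitation of the data from a limitation of the algorithm.

The point $5\pi/4$ has long been controversial. Chubukov proposed an adjacent nematic phase [2]. Fáth and Sólyom argued for a direct first-order transition [3], and Dai et al. for a direct transition that is not first order [4]. Simulations are hampered by a very large crossover scale [5]. Flavor-wave and sigma-model treatments [2,6,7] expand about a nematic state whose order is not expected to survive in one dimension. Dimerization has been proved at $3\pi/2$ [8], and a gap at $\theta=0$ in a recent preprint [9], but neither result reaches this boundary.

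Two-site quantities have also been used as detectors. Phase transitions appear in the convex geometry of local expectation values [10]. Spin and quadrupolar correlations are related by symmetry at $\pi/4$ [5], and two-site measures signal this point numerically [11]. Theorem 1 below proves that the crossing is strict and at least linear.

The constants in our critical laws are those of a linear flavor-wave calculation, and the $3/2$ term is the analog of Bogoliubov's correction for the one-dimensional Bose gas [12]. Our contribution is to prove these laws at spin 1, with no assumption of order, integrability or uniqueness of the ground state. We know of no earlier proof.

Section II fixes the model and the data. Section III gives the protocol and the results. Section IV discusses the channels and the critical behavior, and Sec. V concludes. The Appendix proves the critical laws.

## II. BLBQ model

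### A. Hamiltonian and phase diagram

The bond Hamiltonian is
$$h=\cos\theta\;\mathbf S_0\cdot\mathbf S_1+\sin\theta\;(\mathbf S_0\cdot\mathbf S_1)^2 .$$
In the accepted diagram, the Haldane phase occupies $(-\pi/4,\pi/4)$, the critical phase $(\pi/4,\pi/2)$, the ferromagnet (FM) $(\pi/2,5\pi/4)$, and the dimerized phase $(5\pi/4,7\pi/4)$. We use these names only to label the intervals.

We work in the Cartesian basis $|1\rangle,|2\rangle,|3\rangle$, where $(S^a)_{bc}=-i\epsilon_{abc}$. Let $P_{ij}$ exchange sites $i$ and $j$, and let $E_{ij}=\sum_{a,b}|aa\rangle\langle bb|\ge0$. Then
$$\mathbf S_i\cdot\mathbf S_j=P_{ij}-E_{ij},\qquad(\mathbf S_i\cdot\mathbf S_j)^2=1+E_{ij},\qquad S^aS^b=\delta_{ab}-|b\rangle\langle a| .\tag{1}$$

A *ground state* is a translation-invariant state $\omega$ of the infinite chain that minimizes $\omega(h)$. The minimum is $e(\theta)$. We write $\omega(O)=\langle\Omega,O\Omega\rangle$ in the GNS representation. Periodic trial states are always averaged over translations.

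### B. Correlation functions

Let $D_i=\mathbf S_i\cdot\mathbf S_{i+1}$ and $T_i=D_i+D_{i+1}+\mathbf S_i\cdot\mathbf S_{i+2}$. The channels of Ref. [1] are
$$C_{\rm SS}(r)=\omega(\mathbf S_0\cdot\mathbf S_r),\qquad C_{\rm DM}(r)=\omega(D_0D_r),\qquad C_{\rm TM}(r)=\omega(T_0T_r),$$
$$C_{SU(3)}(r)=\omega\big(\mathbf S_0\cdot\mathbf S_r+(\mathbf S_0\cdot\mathbf S_r)^2\big)=1+\omega(P_{0r})\quad(r\ge1).$$
Each is arranged as a matrix on a block of $l\ge4$ sites. Distances between matrices are measured by the largest entry in modulus.

## III. Label-free identification of the boundaries

### A. Protocol

From two entries, form
$$\Delta=3\,C_{SU(3)}(1)-4\,C_{\rm SS}(1)-4=4q-p-1,\tag{2}$$
where $p=\omega(P_{01})$ and $q=\omega(E_{01})$. This quantity measures the excess of quadrupolar over spin correlation, and it vanishes in every $SU(3)$-invariant state.

Sort the data into three classes according to whether $\Delta\le-4/3$, $-4/3<\Delta<0$, or $\Delta\ge0$. The rule uses the symmetry structure of the model. It uses no phase labels, fitted parameters or values of $\theta$.

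### B. Results

#### 1. Two correlations

**Theorem 1.** *For every $\theta$, every ground state satisfies*
$$(\cos\theta-\sin\theta)\,\Delta\ \ge\ \kappa\,(\cos\theta-\sin\theta)^2,\qquad\kappa=1/35640.\tag{3}$$
*Moreover:*

- *$\Delta\ge-2/3$ for $\pi/4<\theta<\pi/2$;*
- *$\Delta=-2$ for $\pi/2<\theta<5\pi/4$;*
- *$\Delta\ge2$ for $5\pi/4<\theta\le2\pi-\arctan3$.*

The three classes are therefore exactly the FM interval, the critical interval, and the union of the dimerized and Haldane intervals, up to their endpoints.

Errors of size $\eta$ in the two entries change $\Delta$ by at most $7\eta$. If $\eta<2/21$, both FM boundaries are still found exactly. By Eq. (3), misclassification is then confined to $|\theta-\pi/4|=O(\eta)$. We have not optimized $\kappa$.

*Proof.* Put $b=\sin\theta-\cos\theta$ and $\alpha=\cos\theta+b/4$. By Eq. (1),
$$\omega(h)-\sin\theta=p\cos\theta+bq=\alpha p+\tfrac b4\Delta+\tfrac b4 .\tag{4}$$

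*The FM interval.* Here $\cos\theta<0<b$. A polarized state attains $p=1$ and $q=0$, so every ground state does too. Hence $\Delta=-2$.

*The critical interval.* Here $\cos\theta$ and $b$ are positive. Repeating the block $2^{-1/2}(|12\rangle-|21\rangle)\otimes|3\rangle$ gives $p=-1/3$ and $q=0$. Since $q\ge0$, every ground state has $p\le-1/3$. Hence $\Delta\ge-2/3$.

*Equation (3) for $\alpha\le0$.* The polarized state and $|33\cdots\rangle$ both have $p=1$, with $\Delta=-2$ and $\Delta=2$ respectively. Comparing with the better of them in Eq. (4) gives $b\Delta\le-2|b|$. This implies Eq. (3). It also gives the third item, since $\alpha\le0$ and $b<0$ on that interval.

*Equation (3) for $\alpha>0$.* Let $p_0$ be the minimum of $p$ over translation-invariant states. A product of three-site singlets shows that $p_0\le-5/9$. Averaging a minimizer over global $U(3)$ rotations gives a $U(3)$-invariant minimizer $\omega_0$, which has $\Delta=0$. We lower its energy by a local unitary.

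Let $I_{ij}=\sum_a|aa\rangle\langle aa|$. The average of $E_{ij}$ over diagonal unitaries is $I_{ij}$. The average of either operator over $U(3)$ is $(1+P_{ij})/4$. Define
$$R=(P_{12}-I_{12})(1-I_{03})=P_{12}-P_{12}I_{03}-I_{12}(1-I_{03}).$$
The operator $I_{12}(1-I_{03})$ is nonnegative, and
$$\omega_0(P_{12}I_{03})=\tfrac14\,\omega_0\big(P_{12}(1+P_{03})\big)\ge-\tfrac12 .$$
Therefore
$$\omega_0(R)\le p_0+\tfrac12\le-\tfrac1{18}.\tag{5}$$

The operator $R$ exchanges unequal colors $\sigma_1,\sigma_2$ when $\sigma_0\ne\sigma_3$. This exchange lowers $N=I_{01}+I_{12}+I_{23}$ by $\chi(\sigma_0)-\chi(\sigma_3)$, where $\chi(\sigma)=\delta_{\sigma\sigma_1}-\delta_{\sigma\sigma_2}$. Since $\chi$ is injective on the three colors, the change is a nonzero integer. We can thus define
$$X_{\sigma'\sigma}=\frac{R_{\sigma'\sigma}}{i\,[N(\sigma')-N(\sigma)]}$$
on the nonzero entries of $R$, and zero elsewhere. Then $X=X^\dagger$, $\|X\|\le1$ and $i[N,X]=R$. Also, $X$ is diagonal on sites 0 and 3 and commutes with global diagonal unitaries.

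Apply $e^{isX}$ to $\omega_0$ with period five. Each copy meets five bonds, and no bond meets two copies. The first-order change of $\sum P$ vanishes because $p_0$ is minimal. By diagonal averaging, the first-order change of $\sum E$ per cell is $s\,\omega_0(i[N,X])=s\,\omega_0(R)$.

The spectrum of $h$ has width at most $3\sqrt2$. After a constant shift, the sum of the five bonds has norm at most 11, so the Taylor remainder is at most $22s^2$. The energy per cell changes by at most $sb\,\omega_0(R)+22s^2$. Optimizing $s$ and using Eq. (5) lowers the energy per site by at least $b^2/142560$.

A ground state has $\alpha p\ge\alpha p_0$, so Eq. (4) yields $b\Delta/4\le-b^2/142560$. This is Eq. (3). ∎

#### 2. One correlation

In the FM interval, $\mathbf S_i\cdot\mathbf S_j\,\Omega=\Omega$ for all $i\neq j$. Each channel therefore equals a fixed matrix $C^{\rm FM}$ there. Its off-diagonal entries are $1,1,9,2$ for SS, DM, TM and $SU(3)$, respectively.

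**Theorem 2.** *There is $\eta_0>0$ such that, for every $\theta\notin[\pi/2,5\pi/4]$ and every ground state, each of $C_{\rm SS}$, $C_{\rm DM}$ and $C_{\rm TM}$ is at distance at least $\eta_0$ from its FM matrix.*

Any one of these channels thus gives both FM boundaries exactly, even with sufficiently small noise.

*Proof.* For $\pi/4\le\theta<\pi/2$, the preceding proof gives $C_{\rm SS}(1)\le p\le-1/3$. For $-3\pi/4<\theta<\pi/4$, we have $\Delta>0$, so $C_{\rm SS}(1)=p-q<(3p-1)/4\le1/2$. This settles the SS channel.

The translation-invariant states with $C_{\rm SS}(1)\le1/2$ form a weak-* compact set. It suffices to show that an FM value of $C_{\rm DM}$ or $C_{\rm TM}$ forces $C_{\rm SS}(1)=1$.

If $C_{\rm DM}=C^{\rm FM}_{\rm DM}$, then $\omega(D_0^2)=1$ gives $q=0$. Also $\omega((D_i-D_j)^2)=0$, so $P_{01}\Omega=P_{12}\Omega=P_{23}\Omega$. Thus all even permutations of four sites fix $\Omega$. There is no totally antisymmetric tensor in $(\mathbb C^3)^{\otimes4}$, so $p=1$.

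If $C_{\rm TM}=C^{\rm FM}_{\rm TM}$, then $T_0\Omega=T_1\Omega$ and $T_0^2\Omega=T_1^2\Omega=9\Omega$, because the spectrum of $T_i$ is $\{3,0,-2,-3\}$. The vector $(3-T_0)\Omega=(3-T_1)\Omega$ is then a singlet on sites $0,1,2$ and on sites $1,2,3$. It is totally antisymmetric on four sites and so vanishes. Hence $T_0\Omega=3\Omega$, and $C_{\rm SS}(1)=1$. ∎

The $SU(3)$ channel also jumps at $\pi/2$, from $C_{SU(3)}(1)\le2/3$ to $2$. At $5\pi/4$ it behaves differently. Write
$$\theta=\tfrac{5\pi}4+\delta,\qquad\lambda=1-\cot\theta=2\delta+O(\delta^2),\qquad\Phi(x)=\frac4\pi\int_0^{\pi/2}\sin\varphi\;e^{-2|x|\sin\varphi}\,d\varphi .$$

**Theorem 3.** *As $\delta\downarrow0$, the following hold uniformly over ground states.*

*(a) The energy is*
$$e(\theta)=-\sqrt2-\sqrt2\,\delta-\tfrac{16}{3\pi}\,\delta^{3/2}+o(\delta^{3/2}).$$

*(b) For any fixed $x_0$, uniformly in $1\le r\le x_0/\sqrt\lambda$,*
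$$C_{\rm SS}(r)=-\sqrt\lambda\,\big[\Phi(r\sqrt\lambda)+o(1)\big],\qquad\Phi(0)=4/\pi .$$

*(c) For each fixed $r\ge1$,*
$$2-C_{SU(3)}(r)=\tfrac{4}{3\pi}\,r^2\lambda^{3/2}\,[1+o(1)].$$

*(d) The diagonal dimer and trimer entries are*
$$C_{\rm DM}(0)=2+\tfrac4\pi\sqrt\lambda+o(\sqrt\lambda),\qquad C_{\rm TM}(0)=6-\tfrac{12}\pi\sqrt\lambda+o(\sqrt\lambda).$$
*Furthermore $C_{\rm TM}(1)\to2$, and all other off-diagonal entries of these two channels tend to zero.*

The proof is in the Appendix. Part (c) fixes the best resolution obtainable from the $SU(3)$ channel.

**Corollary.** *Let*
$$\delta_\eta=\left[\frac{3\pi\,\eta}{8\sqrt2\,(l-1)^2}\right]^{2/3}.$$
*Suppose a classifier sees only $C_{SU(3)}$ and labels as FM every matrix within distance $\eta$ of $C^{\rm FM}_{SU(3)}$. As $\eta\to0$, it also labels as FM all exact data with $0<\delta<[1-o(1)]\delta_\eta$. Conversely, thresholding the distance at $\eta$ misclassifies exact data near $5\pi/4$ only for $0<\delta<[1+o(1)]\delta_\eta$.*

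*Proof.* By (c), the distance from the FM matrix is $\frac{8\sqrt2}{3\pi}(l-1)^2\delta^{3/2}[1+o(1)]$. Compare this with $\eta$. ∎

Table I compares these results with Ref. [1].

**Table I.** Boundaries in units of $\pi$.

| Boundary | Ref. [1], four channels | Ref. [1], $SU(3)$ only | Protocol of Sec. III A |
|---|---|---|---|
| 0.25 | 0.2488 | 0.1094 | exact; error $O(\eta)$ with noise |
| 0.50 | 0.5001 | 0.5001 | exact for $\eta<2/21$ |
| 1.25 | 1.2583 | 1.3080 | exact for $\eta<2/21$ |
| 1.75 | 1.7503 | 1.6979 | not determined |

## IV. Discussion

### A. What each correlation function encodes

The bias at $5\pi/4$ has different origins for different inputs. With the $SU(3)$ channel alone, it is unavoidable. Any continuous encoder followed by a nearest-center or softmax rule satisfies the hypothesis of the Corollary for some $\eta>0$, provided its decision at the FM matrix is not a tie. Its FM class must then extend beyond $5\pi/4$.

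With any of the other three channels, the finite block is no obstruction. Theorem 2 gives a separation that stays positive right up to the boundary, already on four sites. A remaining bias must come from the classifier, the sampling of $\theta$, or the approximation of the state. In particular, the trimer channel contains the exact positions of both FM boundaries.

The data of Ref. [1] include individual dimer patterns. If an energy minimizer has a fixed period $L$, its translation average is a ground state, so $\omega(1-P_{i,i+1})=O(\lambda^{3/2})$ on every bond. Any fixed permutation then moves $\Omega$ by $O(\lambda^{3/4})$, and each fixed entry differs from its translation average by $O(\lambda^{3/4})$. The jumps, the fixed-distance square-root laws and the continuity of $C_{SU(3)}$ therefore hold for each pattern separately.

### B. Relation to critical phenomena

On the FM side, $e=\cos\theta+\sin\theta$ has zero slope at $5\pi/4$. On the other side the slope is exactly $-\sqrt2$. In this thermodynamic sense the transition is first order, as argued in Ref. [3].

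It is nevertheless not an ordinary crossing of two analytic branches. The energy contains a $\delta^{3/2}$ term, and the spin correlations vary on the diverging length $\delta^{-1/2}$. This supports the view of Ref. [4] that the transition is unconventional. Our proof does not decide whether dimer order is present at small $\delta$, and the laws hold in either case.

At $\pi/4$, the quantity $\Delta$ detects the enlarged symmetry, as anticipated in Ref. [11]. Its signal is at least linear in $\theta-\pi/4$, however slowly the gap opens.

## V. Conclusion and Outlook

Two nearest-neighbor correlations locate three BLBQ boundaries exactly. Each of three single channels locates both FM boundaries, while the $SU(3)$ channel has a sharp $\eta^{2/3}$ resolution limit at $5\pi/4$. The energy and correlations near that point obey explicit critical laws.

We have not improved the estimate of Ref. [1] for the Takhtajan-Babujian point $7\pi/4$. Finding a local quantity that provably changes sign there remains open. So does control of the correlations at distances far beyond $\delta^{-1/2}$.

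## Appendix: Proof of Theorem 3

Write $t=\omega(1-P_{01})$ and $c(r)=C_{\rm SS}(|r|)$. By Eq. (1),
$$\omega(h)=2\sin\theta+|\sin\theta|\,\varepsilon,\qquad\varepsilon=t+\lambda c(1).$$
Part (a) is equivalent to $\varepsilon/\lambda^{3/2}\to-8/(3\pi)$.

### 1. Upper bound on the energy

Fix $K>0$ and let $\ell=\lfloor K/\sqrt\lambda\rfloor$. Put the sites in $\ell\mathbb Z$ in the state $|3\rangle$, and use the same vector $\psi$ on each intervening block.

Let $F=(F_j)$ be a normalized finite-particle vector in the bosonic Fock space over $L^2([0,1])\otimes\mathbb C^2$, built from the modes $\sqrt2\sin(\pi nu)$ with $n\le n_0$. Consider the configuration with colors $a_1,\dots,a_j\in\{1,2\}$ at $x_1<\dots<x_j$ and color 3 elsewhere. Give it the amplitude
$$\sqrt{j!}\;\ell^{-j/2}F_j(x_1/\ell,a_1;\dots;x_j/\ell,a_j).$$
Each $F_j$ is smooth and vanishes at the endpoints. As $\ell\to\infty$, Riemann sums give $\|\psi\|\to1$ and
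$$\ell^2\sum_{x=0}^{\ell-1}\langle1-P_{x,x+1}\rangle_\psi\to\sum_{a,n}(\pi n)^2\langle b_{an}^\dagger b_{an}\rangle_F,$$
$$\sum_{x=0}^{\ell-1}\langle\mathbf S_x\cdot\mathbf S_{x+1}\rangle_\psi\to\sum_{a,n}\langle2b_{an}^\dagger b_{an}-b_{an}^2-b_{an}^{\dagger2}\rangle_F .$$

For the first limit, use $\langle1-P\rangle=\frac12\|(1-P)\psi\|^2$. Moving one particle to an empty site produces a difference quotient of $F_j$. Exchanges of adjacent particles give $O(\ell^{j-1})$ terms of size $O(\ell^{-j-2})$, which are negligible.

For the second, $\mathbf S\cdot\mathbf S$ maps $|a3\rangle\leftrightarrow|3a\rangle$ and $|33\rangle\mapsto-|11\rangle-|22\rangle$. These elements and their adjoints give the displayed terms. The remaining elements connect doubly occupied bonds and contribute $O(1/\ell)$ in total.

With $k_n=\pi n/K$, the block energy divided by $\lambda$ thus converges to the expectation of
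$$\sum_{a,n}\big[(k_n^2+2)b_{an}^\dagger b_{an}-b_{an}^2-b_{an}^{\dagger2}\big].$$
Each oscillator has infimum $\frac12\big(k_n\sqrt{k_n^2+4}-k_n^2-2\big)$ over finite-particle vectors. Divide by $\ell$, optimize $F$, and let $n_0\to\infty$ and then $K\to\infty$. This gives
$$\limsup_{\lambda\to0}\frac{\varepsilon}{\lambda^{3/2}}\le\frac1\pi\int_0^\infty\big(k\sqrt{k^2+4}-k^2-2\big)\,dk=-\frac8{3\pi}.\tag{A1}$$

### 2. Three inequalities

**Long exchanges.** We have
$$\omega(1-P_{0r})\le r^2t.\tag{A2}$$
This is a case of the moving particle lemma [13]. It follows by induction from
$$\frac{1-P_{0r}}r\le\frac{1-P_{0,r-1}}{r-1}+(1-P_{r-1,r}).$$
The latter is immediate in the trivial and sign representations of $S_3$. In the two-dimensional representation, $1-P_{ij}=|v_{ij}\rangle\langle v_{ij}|$ with $v_{ik}=v_{ij}+v_{jk}$, and it is the Cauchy-Schwarz inequality.

**A square on one pair of sites.** Let $g_y$ be real and finitely supported, with $g_0=g_r=0$. Set
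$$\mathbf M=\sum_yg_y\mathbf S_y,\qquad G=(\mathbf S_0-\mathbf S_r)\cdot\mathbf M,\qquad\Pi=\tfrac12(1-P_{0r}).$$
The operator $G$ is Hermitian and anticommutes with $P_{0r}$, so $\Pi G+G\Pi=G$. Expanding $2\|\Pi(1+G/2)\Omega\|^2\ge0$ gives
$$\omega(1-P_{0r})+\sum_yg_y\,[c(y)-c(y-r)]+\tfrac12\|\Pi G\Omega\|^2\ge0.\tag{A3}$$
This completion of the square is modeled on Jastrow wave functions [14] and on uncertainty bounds for structure factors [15].

**A bound on symmetric vectors.** Suppose $v_1,v_2,v_3$ are invariant under permutations of a set $B$ of $m\ge2$ sites containing $0$ and $r$. Then
$$\Big\|\sum_a(S_0^a-S_r^a)v_a\Big\|^2\le2\,\frac{m+1}{m-1}\sum_a\|v_a\|^2.\tag{A4}$$
To see this, put $Y_i=\sum_aS_i^av_a$. All the norms $\|Y_i-Y_j\|$ with $i\ne j$ in $B$ are equal, so
$$m(m-1)\|Y_0-Y_r\|^2=\sum_{i,j}\|Y_i-Y_j\|^2\le2m\sum_i\|Y_i\|^2 .$$
Identify symmetric tensors with states of $m$ bosons $\beta_a$. Equation (1) gives
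$$\sum_iS_i^aS_i^b=m\delta_{ab}-\beta_b^\dagger\beta_a=(m+1)\delta_{ab}-\beta_a\beta_b^\dagger .$$
Hence $\sum_i\|Y_i\|^2=(m+1)\sum_a\|v_a\|^2-\|\sum_b\beta_b^\dagger v_b\|^2$, which proves Eq. (A4).

### 3. A priori bounds

Comparison with $|33\cdots\rangle$ gives $\varepsilon\le0$. Thus $c(1)\le0$ and $t\le\lambda|c(1)|$.

Take $r=1$. Since $\Pi G=G(1-\Pi)$, Eq. (A4) with $m=2$ gives $\|\Pi G\Omega\|^2\le6\,\omega(\mathbf M^2)$. In Eq. (A3), choose $g$ constant on $y'+1,\dots,y'+n$ with $y'\ge1$, and optimize the constant. We obtain
$$|c(y'+n)-c(y')|^2\le12\,t\,\sigma_n,$$
where
$$\sigma_n=\omega\big((\mathbf S_1+\dots+\mathbf S_n)^2\big)=2n+2\sum_{j=1}^{n-1}(n-j)c(j).$$

Let $d_n$ be the supremum of $|c(y)-c(y')|$ over $y,y'\ge1$ with $|y-y'|\le n$. Because $c(1)\le0$, we have $\sigma_{n'}\le2n+n^2d_n$ for all $n'\le n$. Hence $d_n^2\le12t(2n+n^2d_n)$, and
$$d_n\le12\,tn^2+\sqrt{24\,tn}.\tag{A5}$$

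Since $\sigma_n\ge0$, some $j<n$ has $c(j)\ge-2/(n-1)$. Therefore $|c(1)|\le2/(n-1)+d_n$. Choose $n=\lfloor1/(7\sqrt\lambda)\rfloor$. Equation (A5) and $t\le\lambda|c(1)|$ then give $d_n\le\frac12|c(1)|+24\lambda n$. Consequently
$$c(1)=O(\sqrt\lambda),\qquad t=O(\lambda^{3/2}).$$

Put $\tilde c(y)=c(\max(|y|,1))$. Define $\gamma_\lambda(y\sqrt\lambda)=\tilde c(y)/\sqrt\lambda$ and interpolate linearly. By Eq. (A5), these functions are equicontinuous and bounded by a constant times $1+x^2$.

Every sequence of ground states with $\lambda\to0$ thus has a subsequence along which
$$\gamma_\lambda\to\gamma\ \text{ locally uniformly},\qquad t/\lambda^{3/2}\to\tau .$$
The limit $\gamma$ is even, continuous and polynomially bounded. It remains to identify $\gamma$ and $\tau$. By Eq. (A1),
$$\tau+\gamma(0)\le-\frac8{3\pi}.\tag{A6}$$

### 4. The limiting inequality

Fix $r$, an integer $m>r$, and a real $f\in C_c^\infty(\mathbb R)$. Let $B=\{0,\dots,m-1\}$. Take $g_y=0$ on $B$ and $g_y=\lambda f(y\sqrt\lambda)$ elsewhere. Riemann sums give
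$$\lambda^{-3/2}\omega(\mathbf M^2)\to Q(f):=2\int f^2+\iint f(x)f(x')\gamma(x-x')\,dx\,dx'\ \ge0 .$$

Summation by parts gives
$$\lambda^{-3/2}\sum_yg_y[c(y)-c(y-r)]\to-r\int f'\gamma .$$
Here we restored the terms $y\in B$ using $\tilde c$. This changes the sum by $O(\lambda d_r)=O(\lambda^{7/4})$, which is negligible.

Let $\Sigma$ be the symmetrizer on $B$. Every permutation of $B$ is a product of adjacent exchanges, so $\|(1-\Sigma)\Omega\|=O(\sqrt t)=O(\lambda^{3/4})$. Also $\|G\|=O(\sqrt\lambda)$, and $\mathbf M$ commutes with $\Sigma$. Applying Eq. (A4) to $v_a=\Sigma M^a\Omega$ yields
$$\|\Pi G\Omega\|\le\Big[2\,\frac{m+1}{m-1}\,\omega(\mathbf M^2)\Big]^{1/2}+O(\lambda^{5/4}).$$

Insert these estimates in Eq. (A3), let $\lambda\to0$ and then $m\to\infty$, and replace $f$ by $rf$. The result is
$$\liminf\lambda^{-3/2}\omega(1-P_{0r})\ge r^2\tau_*,\tag{A7}$$
where
$$\tau_*=\sup_fJ(f),\qquad J(f)=\int f'\gamma-Q(f).$$
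In particular $\tau_*\le\tau$. Since $\gamma$ is polynomially bounded, $Q\ge0$ and $J\le\tau_*$ extend to real Schwartz functions.

### 5. Identification of the limit

For an even real Schwartz function $V(k)$, let $[V]=\int\gamma\,\check V\,dx$, where $\check V(x)=\int V(k)e^{ikx}\frac{dk}{2\pi}$.

Suppose that $V\ge0$ and that $V/k^2$ is Schwartz. Then
$$a(k)=\tfrac k2\Big(1-\sqrt{1+4V/k^2}\Big)$$
is odd and Schwartz, and it solves $a^2-ka=V$. The real function $f$ with $\hat f=-ia$ has
$$J(f)=[ka-a^2]-2\int a^2\,\frac{dk}{2\pi}.$$
It follows that
$$\tau_*+[V]\ \ge\ \mathcal E(V):=\int\Big(|k|\sqrt{k^2+4V}-k^2-2V\Big)\frac{dk}{2\pi}.\tag{A8}$$

Fix $x\in\mathbb R$ and $|\mu|<1$. Let $W=1+\mu\cos kx$, and take $V_n=W\,(e^{-k^2/n}-e^{-nk^2})$ with $n>1$. As $n\to\infty$, we use three facts.

- Continuity and polynomial growth of $\gamma$ give $[We^{-k^2/n}]\to\gamma(0)+\mu\gamma(x)$.
- The inequality $Q(f)\ge0$ with $\hat f=\sqrt W\,e^{-nk^2/2}$ gives $[We^{-nk^2}]\ge-2\int We^{-nk^2}\frac{dk}{2\pi}$. The right side tends to zero.
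- The integrand of $\mathcal E(V_n)$ is $-2a^2$, with $a^2\le\min(2,4/k^2)$. Dominated convergence gives $\mathcal E(V_n)\to\mathcal E(W)$.

Equation (A8) therefore implies
$$\tau_*+\gamma(0)+\mu\gamma(x)\ge\mathcal E(1+\mu\cos kx).\tag{A9}$$

Now $\mathcal E(1)=-8/(3\pi)$. At $\mu=0$, Eqs. (A6) and (A9) together with $\tau_*\le\tau$ force
$$\tau_*=\tau,\qquad\tau+\gamma(0)=-\frac8{3\pi}.$$
This proves (a).

Equation (A9) now reads $\mu\gamma(x)\ge\mathcal E(1+\mu\cos kx)-\mathcal E(1)$ for both signs of $\mu$. Differentiating at $\mu=0$ gives
$$\gamma(x)=\int\Big(\frac{2|k|}{\sqrt{k^2+4}}-2\Big)\cos kx\;\frac{dk}{2\pi}=-\Phi(x).$$
The last equality holds because the Fourier transform of $\Phi$ is
$$\frac4\pi\int_0^{\pi/2}\frac{4\sin^2\varphi}{k^2+4\sin^2\varphi}\,d\varphi=2-\frac{2|k|}{\sqrt{k^2+4}} .$$

Thus $\gamma(0)=-4/\pi$ and $\tau=4/(3\pi)$. The limits do not depend on the subsequence, which proves (b) and the uniformity over ground states. Since $\tau_*=\tau$, Eqs. (A2) and (A7) prove (c).

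### 6. Dimer and trimer channels

By Eq. (1), $C_{\rm DM}(0)=2-t-c(1)$.

Symmetric states of three sites have total spin 3 or 1, so $T_0^2=6+T_0$ on them. Symmetrizing $\Omega$ changes expectations by $O(\lambda^{3/4})$. Hence
$$C_{\rm TM}(0)=6+2c(1)+c(2)+O(\lambda^{3/4}).$$
Part (b) now gives both diagonal entries in (d).

Finally, let $\omega_*$ be any weak-* limit of ground states as $\lambda\to0$. Its vector is fixed by all finite permutations, and $c(r)=0$ for $r\ge1$. If a local operator $O$ does not act on site $i$, then in $\omega_*(S_i^aO)$ we may replace $S_i^a$ by its average over $n$ distant sites. The square of that average has expectation at most $2/n$, so $\omega_*(S_i^aO)=0$.

It follows that $\omega_*\big((\mathbf S_i\cdot\mathbf S_j)(\mathbf S_{i'}\cdot\mathbf S_{j'})\big)$ equals 2 when the two pairs coincide and vanishes otherwise. Counting the pairs shared by $D_0$ and $D_r$, and by $T_0$ and $T_r$, completes (d). ∎
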